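# Eymard's factorization problem for $A_p(G)$ and invariant subspaces of $\ell^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eymard asked whether every element of the Figà-Talamanca–Herz algebra $A_p(G)$ is a single coefficient of the regular representation on $L^p(G)$. We answer this for every locally compact group and every $p\ne2$: it is so if and only if $G$ is noncompact or finite. The method also gives shift-invariant subspaces of every index in $\ell^p$ for $1<p<2$, and proves a conjecture of Monod and Petersen.

## 1. Results and previous work

Throughout, $1<p<\infty$, $p\neq 2$ and $1/p+1/q=1$. Let $G$ be a locally compact group with left Haar measure. For $f\in L^p(G)$ and $g\in L^q(G)$, put $\check f(s)=f(s^{-1})$ and
$$[f,g](s)=\int_G f(s^{-1}t)g(t)\,dt=(g*\check f)(s).$$
The Banach space $A_p(G)$ consists of the sums $u=\sum_n[f_n,g_n]$ with $\sum_n\|f_n\|_p\|g_n\|_q<\infty$. Its norm $\|u\|$ is the infimum of these last sums.

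### Factorization

Eymard [8] proved that one term always suffices in $A_2(G)$. In his 1969/70 Bourbaki lecture he asked whether this holds for other exponents [9, 9.2]. It is trivial for finite groups. Runde [15] records the question as open, and I know of no later progress.

**Theorem A.**

1. If $G$ is noncompact, then for every $u\in A_p(G)$ and $\varepsilon>0$ there are $f,g$ with $u=[f,g]$ and $\|f\|_p\|g\|_q\le\|u\|+\varepsilon$.
2. If $G$ is compact and infinite, some $u\in A_p(G)$ is not of the form $[f,g]$.

### The shift

Let $S$ be the shift on $\ell^p_A=\ell^p(\mathbb N_0)$. The *index* of a closed invariant subspace $M$ is $\dim M/SM$. In $\ell^2_A$, Beurling's theorem shows that nonzero invariant subspaces have index one and that any two intersect nontrivially.

For $p>2$, Abakumov and Borichev [1] constructed subspaces of every index, and Abakumov constructed a continuum of subspaces with pairwise trivial intersections (see [2, §1.1 and Corollary 10.2]). The recent account [2] records these phenomena only for $p>2$. Parts 1 and 2 below are new for $1<p<2$.

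**Theorem B.**

1. The space $\ell^p_A$ has closed invariant subspaces of every index $1,2,\dots,\infty$.
2. It has a continuum of nonzero closed invariant subspaces with pairwise trivial intersections.
3. Every operator on $\ell^p$ of spectral radius less than one is similar to the operator induced by $S$ on $M/N$, for some closed invariant subspaces $N\subset M\subset\ell^p_A$.

### Thin exhaustions

Let $G$ be discrete. An increasing sequence of closed left-invariant subspaces of $\ell^p(G)$ with dense union is a *thin exhaustion* if some nonzero closed left-invariant subspace meets each of them trivially. Gaboriau asked whether this can happen.

Monod and Petersen [12] constructed thin exhaustions when $p>2$ and $G$ contains an infinite elementary amenable subgroup. They conjectured that thin exhaustions exist for all infinite groups when $p>2$ [12, Conjecture 3].

**Theorem C.** For every infinite discrete group $G$ and every $p\ne2$, the space $\ell^p(G)$ has a thin exhaustion.

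For $1<p<2$ this contradicts [11, Theorem 1.2], which asserts that amenable groups have no thin exhaustions in that range. The argument there uses monotonicity of $\ell^p$-dimension under injective maps whose range need not be closed. I suspect that step, but have not located the error. The counterexample for $G=\mathbb Z$ needs only the short Case 0 of Lemma 2 below.

### Method

The starting point is the paper of Cheng, Mashreghi and Ross [7], from which we take two ideas.

The first is that of a *$p$-inner function*: a vector $J$ that is Birkhoff–James orthogonal to its shifts. Equivalently, $[J,|J|^{p-2}\bar J](n)=0$ for $n\ge1$. The second is their use of products of lacunary polynomials in which no two monomials coincide, so that coefficient norms multiply.

We use such products to build approximately $p$-inner elements that also interact negligibly with any prescribed vectors. These allow us to correct one equation without disturbing others. The resulting iteration follows the method of S. Brown [6] and of Apostol, Bercovici, Foias and Pearcy [3]. Their Hilbert space results are the model for Theorem B(3).

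The map $u\mapsto\check u$ is an isometry of $A_p(G)$ onto $A_q(G)$ that sends $[f,g]$ to $[g,f]$. We use this symmetry to assume $p<2$ in Sections 3, 4 and 6.

## 2. A product identity

Norms of polynomials are norms of their coefficient sequences. Extracting the linear term of a Riesz product is a classical device from the theory of Sidon sets. Here it gives a bound independent of the number of variables.

**Lemma 1.** There is a constant $\kappa=\kappa(p)$ such that, for every $n$, there is a finite decomposition
$$z_1+\dots+z_n=\sum_\nu Q_\nu(z_1,\dots,z_n)\,P_\nu(z_1^{-1},\dots,z_n^{-1}),\qquad \sum_\nu\|P_\nu\|_p\|Q_\nu\|_q\le\kappa. \tag{1}$$
The polynomials $P_\nu,Q_\nu$ have degree at most one in each variable.

*Proof.* Put $s=1/3$, $t=2/3$, $\alpha=s^{1/p}t^{1/q}$ and $\beta=t^{1/p}s^{1/q}$. Since $p\ne q$, we have $\alpha\ne\beta$. For $|\zeta|=1$,
$$(s^{1/q}+t^{1/q}\zeta z)(s^{1/p}+t^{1/p}\bar\zeta z^{-1})=1+\alpha\zeta z+\beta\bar\zeta z^{-1},$$
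$$(t^{1/q}-s^{1/q}\zeta z)(t^{1/p}-s^{1/p}\bar\zeta z^{-1})=1-\beta\zeta z-\alpha\bar\zeta z^{-1}.$$
Both left sides have the form $Q(z)P(z^{-1})$ with $\|P\|_p=\|Q\|_q=1$. Their average with weights $\alpha/(\alpha+\beta)$ and $\beta/(\alpha+\beta)$ is $1+(\alpha-\beta)\zeta z$.

Norms multiply for polynomials in different variables. Hence $\prod_{j\le n}(1+(\alpha-\beta)\zeta z_j)$ is a convex combination of products of the required form with unit norms. Multiply by $\bar\zeta$ and average over the $(n+1)$-th roots of unity. This gives (1) with $\kappa=|\alpha-\beta|^{-1}$. ∎

## 3. Approximately inner elements

Assume $p<2<q$. Let $H$ be a locally compact group with a compact open normal subgroup $L$ such that $\Gamma=H/L$ is infinite. Write $\bar x$ for the image of $x$ in $\Gamma$. For discrete groups one can take $L$ trivial.

Let $\mathbb CH$ be the algebra of finite formal sums $w=\sum w(x)x$. Put
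$$\check w=\sum w(x)x^{-1},\qquad \|w\|_r=\Big(\sum_{\gamma\in\Gamma}\Big(\sum_{\bar x=\gamma}|w(x)|\Big)^r\Big)^{1/r}.$$
Let $\mathcal N$ be a seminorm on $\mathbb CH$ with the following properties.

- **(N1)** $\mathcal N(V\check U)\le C_0\|U\|_p\|V\|_q$ for all $U,V$. In particular, $\mathcal N(w)\le C_0\|w\|_q$.
- **(N2)** $\sup_{x\in H}\mathcal N(oxo'-x)\to0$ as $o,o'\to e$ in $H$.

**Lemma 2.** Given a finite set $K\subset\Gamma$ and $\varepsilon>0$, there are a finite set $E\subset H$ and elements $U,V$ supported in $E$ such that:

1. $\bar x\notin K$ for $x\in E$, and $\bar x\bar y^{-1}\notin K$ for distinct $x,y\in E$;
2. $\|U\|_p=\|V\|_q=1$;
3. $\mathcal N(V\check U-1)$, $\mathcal N(V)$ and $\mathcal N(\check U)$ are less than $\varepsilon$.

If $H=\mathbb Z$, the set $E$ can be chosen to consist of positive integers.

*Proof.* We may assume that $K$ is symmetric and contains the identity. Let $n$ be large.

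**Case 0: $H=\mathbb Z$.** Take $N>\max_{k\in K}|k|$ and put
$$E=\{N,2N,\dots,2^{n-1}N\},\qquad U=n^{-1/p}1_E,\qquad V=n^{-1/q}1_E.$$
The nonzero differences of elements of $E$ are distinct, so
$$\|V\check U-1\|_q\le n^{2/q-1},\qquad \|\check U\|_q=n^{1/q-1/p}.$$
Substitute $z_j=z^{2^{j-1}N}$ in (1). By uniqueness of binary expansions, this preserves the norms of $P_\nu$ and $Q_\nu$. Thus $\mathcal N(V)\le C_0\kappa n^{-1/q}$. All three bounds tend to zero.

**Preparation for the general case.** Let $Z$ be the normal subgroup of elements of $\Gamma$ with finite conjugacy class. If $Z$ is infinite, it contains an infinite abelian subgroup. Indeed, the centralizer in $Z$ of finitely many of its elements has finite index, so distinct commuting elements can be chosen inductively. The next two cases therefore cover all possibilities.

In both we choose $t_1,t_2,\ldots\in H$ inductively. For a fixed integer $\ell$, let $B_k$ be the finite set of products of at most $\ell$ elements of $K\cup\{\bar t_i^{\pm1}:i<k\}$.

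**Case 1: $\Gamma$ has an infinite abelian subgroup.** Take $\ell=2n+8$ and choose $\bar t_k$ in that subgroup with $\bar t_k\notin B_k$. This condition passes to subsequences. Let $O$ be a small symmetric neighbourhood of $e$ in $H$, to be specified below.

For $\mathbf k=(k_1<\dots<k_n)$ and $J\subset\{1,\dots,n\}$, let $t_{\mathbf k}^J=\prod_{j\in J}t_{k_j}$, in increasing order. Since the $\bar t_k$ commute,
$$t_{k_1}\cdots t_{k_n}=c(\mathbf k,J)\,t_{\mathbf k}^J\,t_{\mathbf k}^{J^c}\qquad\text{with }c(\mathbf k,J)\in L.$$
Cover $L$ by finitely many sets $Oc$ with $c\in L$. By Ramsey's theorem, after passing to a subsequence there are $c_J\in L$ with $c(\mathbf k,J)\in Oc_J$ for all $\mathbf k$ and $J$.

For $\sigma\in\{0,1\}^n$, take $k_j=2j-1+\sigma_j$. Write $x_\sigma$ for the corresponding full product and $x_\sigma^J$ for its subproducts. If $J=\{j:\sigma_j\ne\tau_j\}$, then $x_\sigma^{J^c}=x_\tau^{J^c}$. Hence
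$$x_\sigma x_\tau^{-1}\in O\,d(\sigma-\tau)\,O,\qquad d(\sigma-\tau):=c_Jx_\sigma^J(x_\tau^J)^{-1}c_J^{-1}.$$
The last expression does depend only on $\sigma-\tau$.

Let $a_j$ be the value of $d$ at the $j$-th unit vector, so that $\bar a_j=\bar t_{2j}\bar t_{2j-1}^{-1}$. Looking at the largest index in a possible relation and using $\bar t_k\notin B_k$, we find that:

- the $\bar x_\sigma$ are distinct;
- $E=\{a_1,\dots,a_n\}$ has $n$ elements and satisfies conclusion 1;
- the elements $\bar a_i\bar a_j^{-1}$ with $i>j$ are distinct.

Apply the linear map $z^\mu\mapsto d(\mu)$ to (1), and on the right replace each $d(\sigma-\tau)$ by $x_\sigma x_\tau^{-1}$. By (N2), this changes the seminorm by at most $1$ if $O$ was chosen small enough in terms of $n$. The new right side is $\sum_\nu V_\nu\check U_\nu$, where $U_\nu,V_\nu$ come from $P_\nu,Q_\nu$ by $z^\sigma\mapsto x_\sigma$ and have the same norms. So (N1) gives $\mathcal N(1_E)\le C_0\kappa+1$.

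Put $U=n^{-1/p}1_E$ and $V=n^{-1/q}1_E$. Then
$$\mathcal N(V)\le(C_0\kappa+1)n^{-1/q},\qquad \|V\check U-1\|_q\le2n^{2/q-1},\qquad\|\check U\|_q=n^{1/q-1/p}.$$
This finishes Case 1.

**Case 2: $Z$ is finite.** We transplant Case 0, using words of length $k$ in place of $z^k$. Enlarge $K$ to contain $Z$. Put $R=2^n$ and $\ell=2R+2$. Choose $t_k$ so that
$$\bar t_k\notin B_k,\qquad \bar t_k(B_k\setminus Z)\bar t_k^{-1}\cap B_k=\varnothing. \tag{2}$$
The excluded elements form a finite union of cosets of subgroups of infinite index. By B. H. Neumann's lemma [14], such a union cannot cover $\Gamma$.

Call the $t_k$ *letters*. A *word* will mean a possibly empty string of at most $R$ distinct letters, without inverses. In (a)–(c), products are evaluated in $\Gamma$.

**(a)** *If $x,y$ are words and $xy^{-1}\in K$, they are the same word.*

Write $x=\gamma y$ with $\gamma\in K$, and induct on the largest index that occurs. By (2), the letter $t$ with that index occurs in both words. Write $x=x_1tx_2$ and $y=y_1ty_2$. Then
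$$t(x_2y_2^{-1})t^{-1}=x_1^{-1}\gamma y_1.$$
By (2), $x_2y_2^{-1}\in Z\subset K$, so $x_2,y_2$ are the same word by induction. Then $x_1=\gamma y_1$, and induction applies again.

**(b)** *If $v$ is a nonempty word and $s\ne t$ are letters not in $v$, then $svs^{-1}\ne tvt^{-1}$.*

By (a), $v\notin Z$. So (2) proves the claim if $s$ or $t$ has the largest index. Otherwise write $v=v_1rv_2$, where the letter $r$ has the largest index. Equality would make $c=t^{-1}s$ commute with $v$, so
$$r(v_2cv_2^{-1})r^{-1}=v_1^{-1}cv_1.$$
By (2) and normality of $Z$, this gives $c\in Z$. Then $st^{-1}\in Z$, contrary to (a).

**(c)** *For every $m$ there are $m$ distinct letters with the following property. A product of at most $4R$ of them and their inverses is nontrivial whenever some letter occurs in it exactly once.*

Choose $m$ letters independently and uniformly from $t_1,\dots,t_N$. Condition on all variables except one that occurs once. This shows that each of the finitely many formal products is trivial with probability at most $1/N$. Now take $N$ large. The products $st^{-1}$ are among those considered, so the chosen letters are distinct.

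Let $E_k\subset H$ be the set of words of length $k$ in these $m$ letters. Then $|E_k|\sim m^k$ as $m\to\infty$. For $0\le k\le R$, put
$$U_k=|E_k|^{-1/p}1_{E_k},\qquad V_k=|E_k|^{-1/q}1_{E_k},$$
and put $V_k=0$ for $k<0$. We claim that
$$\|V_j\check U_i-V_{j-i}\|_q\to0\quad\text{as }m\to\infty\qquad(0\le i,j\le R). \tag{3}$$

Classify the pairs $(x,y)\in E_j\times E_i$ by their *pattern*, which records the positions in $x$ and $y$ that carry equal letters. The number of patterns is bounded independently of $m$. When $i\le j$, the pattern in which $y$ is a suffix of $x$ contributes exactly
$$|E_j|^{-1/q}|E_i|^{-1/p}\frac{|E_j|}{|E_{j-i}|}\,1_{E_{j-i}}=(1+o(1))V_{j-i}.$$

Fix any other pattern, with $h$ common letters. Let $\mu(\gamma)$ count its pairs with $\bar x\bar y^{-1}=\gamma$. Then $\sum_\gamma\mu(\gamma)\le m^{i+j-h}$.

If $(x,y)$ and $(x',y')$ give the same $\gamma$, then by (c) every letter occurring in just one of $x,y$ occurs in $x'$ or $y'$. For fixed $\gamma$ there are thus $O(1)$ choices for the non-common letters, and $\mu(\gamma)=O(m^h)$. The $q$-th power of the norm of this pattern's contribution is at most
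$$|E_j|^{-1}|E_i|^{-(q-1)}(\max\mu)^{q-1}\sum_\gamma\mu(\gamma)=O\big(m^{-(i-h)(q-2)}\big).$$
This tends to zero if $h<i$.

If $h=i$, cancel the longest common suffix of $x$ and $y$. What remains has the form $x'tv$ and $y't$, with $v$ nonempty. Thus $xy^{-1}=x'(tvt^{-1})y'^{-1}$. By (b), $\gamma$ and the other letters determine $t$. So $\mu(\gamma)=O(m^{h-1})$, and the contribution again tends to zero. This proves (3).

For a Laurent polynomial $P=\sum_{k\le R}P_kz^k$, put
$$\Phi P=\sum_{k\ge0}P_kU_k,\qquad \Psi P=\sum_{k\ge0}P_kV_k.$$
By (a), $\|\Phi P\|_p\le\|P\|_p$ and $\|\Psi P\|_q\le\|P\|_q$, with equality for ordinary polynomials. By (3), for ordinary polynomials $P,Q$ of degree at most $R$,
$$\big\|(\Psi Q)(\Phi P)^\vee-\Psi\big(Q(z)P(z^{-1})\big)\big\|_q\to0. \tag{4}$$

Let $A(z)=\sum_{j=1}^nz^{2^{j-1}}$, $U=n^{-1/p}\Phi A$ and $V=n^{-1/q}\Psi A$. Conclusions 1 and 2 follow from (a). Apply (4) to the terms of (1) with $z_j=z^{2^{j-1}}$, and also to $P=Q=A$. We obtain
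$$\limsup_{m\to\infty}\mathcal N(V)\le C_0\kappa n^{-1/q},\qquad \limsup_{m\to\infty}\mathcal N(V\check U-1)\le C_0n^{2/q-1}.$$
Also $\|\check U\|_q\le n^{1/q-1/p}$. Choose $n$ large and then $m$ large. ∎

## 4. The correction step

For $x\in G$, define right translation on $L^r(G)$ by
$$(f\cdot x)(t)=\Delta(x)^{-1/r}f(tx^{-1}),$$
where $\Delta$ is the modular function. We use $r=p$ in the first argument of a bracket and $r=q$ in the second. This is a strongly continuous isometric right action, and $[f\cdot x,g\cdot x]=[f,g]$. Extending it linearly gives
$$[f\cdot U,g\cdot V]=[f,g\cdot(V\check U)]. \tag{5}$$

Every noncompact $G$ satisfies at least one of the following.

- **(I)** Some closed subgroup $H$ has a compact open normal subgroup $L$ of infinite index.
- **(II)** There is a compact open subgroup $L$ of $G$ for which the indices $[L:L\cap x^{-1}Lx]$, $x\in G$, are unbounded.

Indeed, a noncompact connected locally compact group contains a closed copy of $\mathbb R$ [13, §4.13]. So (I) holds with $H\cong\mathbb Z$ if the identity component of $G$ is noncompact. Otherwise van Dantzig's theorem gives a compact open subgroup $L$.

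Suppose that the indices in (II) are bounded. The theorem of Schlichting [16] and Bergman–Lenstra [5] then gives a normal subgroup $N$ of $G$ such that $N\cap L$ has finite index in both $N$ and $L$. The closure of $N$ is compact, open and normal, so (I) holds with $H=G$.

**Proposition 3.** Let $G$ be noncompact. Let $u\in A_p(G)$ and $\alpha,\beta>0$ satisfy $\|u\|<\alpha\beta$. Let $\mathcal F\subset L^p(G)$ and $\mathcal G\subset L^q(G)$ be finite, let $D\subset G$ be compact, and let $\varepsilon>0$. There are $\xi,\eta\in C_c(G)$ vanishing on $D$, with $\|\xi\|_p\le\alpha$ and $\|\eta\|_q\le\beta$, such that
$$\|[\xi,\eta]-u\|<\varepsilon,\qquad \|[f,\eta]\|<\varepsilon\ \ (f\in\mathcal F),\qquad\|[\xi,g]\|<\varepsilon\ \ (g\in\mathcal G).$$
If $G=\mathbb Z$, both can be supported in the positive integers.

*Proof.* By symmetry assume $p<2$. We first treat $u=[a,b]$ with $a,b\in C_c(G)$, obtaining $\|\xi\|_p=\|a\|_p$ and $\|\eta\|_q=\|b\|_q$. By density we may assume $\mathcal F,\mathcal G\subset C_c(G)$. Let $\mathcal C=\{a,b\}\cup\mathcal F\cup\mathcal G$. Choose a nonempty compact set $C$ containing $D$ and the supports of all members of $\mathcal C$.

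*Suppose (I) holds.* Let $K$ be the finite image of $H\cap C^{-1}C$ in $H/L$. If $x,y\in H$ and $Cx\cap Cy\neq\varnothing$, then $\bar x\bar y^{-1}\in K$. The sets $CLx$, indexed by the cosets $Lx$ in $H$, therefore overlap at most $|K|$ times. Hence
$$\|f\cdot w\|_r\le|K|\,\|f\|_r\|w\|_r\qquad(f\in\mathcal C,\ w\in\mathbb CH,\ r=p,q).$$
By (5), the seminorm $\mathcal N(w)=\max_{f,g\in\mathcal C}\|[f,g\cdot w]\|$ satisfies (N1). It satisfies (N2) because $[f,g\cdot oxo']=[f\cdot o'^{-1},(g\cdot o)\cdot x]$.

Take $E,U,V$ from Lemma 2, and put $\xi=a\cdot U$ and $\eta=b\cdot V$. The sets $Cx$, $x\in E$, are disjoint from each other and from $C$. This gives the assertions about norms and supports. The three estimates follow from (5) and conclusion 3 of the lemma. For $G=\mathbb Z$, take $C$ to be a symmetric interval and $E$ positive.

*Suppose (II) holds.* Choose $x_n$ along which the index tends to infinity, and put $\xi=a\cdot x_n$ and $\eta=b\cdot x_n$. The index is constant on the open double cosets of $L$, so $x_n$ leaves every compact set. Thus $\xi,\eta$ vanish on $D$ for large $n$. Also $[\xi,\eta]=[a,b]$.

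Fix $f\in\mathcal F$ and $\delta>0$. Choose a neighbourhood $O$ of $e$ with $\|f\cdot o-f\|_p<\delta$ for $o\in O$. Finitely many right translates of $O$ cover $L$, and $Lx_nL$ consists of $[L:L\cap x_n^{-1}Lx_n]$ right cosets. So we can choose $o_1,\dots,o_N\in O$ with the cosets $Lx_no_i$ distinct, where $N\to\infty$ with $n$.

If $M$ right cosets of $L$ cover $C^{-1}$, the sets $Cx_no_i$ overlap at most $M$ times. Averaging the identities $[f,\eta]=[f\cdot o_i,b\cdot x_no_i]$ gives
$$\|[f,\eta]\|\le\delta\|b\|_q+\|f\|_p\Big\|\frac1N\sum_i b\cdot x_no_i\Big\|_q\le\big(\delta+MN^{-1/p}\|f\|_p\big)\|b\|_q.$$
Hence $[f,\eta]\to0$. In the same way $[\xi,g]\to0$.

*General $u$.* Approximate $u$ within $\varepsilon/2$ by $\sum_{k=1}^N[a_k,b_k]$, where $a_k,b_k\in C_c(G)$ are scaled so that
$$\|a_k\|_p=\alpha\tau_k^{1/p},\qquad\|b_k\|_q=\beta\tau_k^{1/q},\qquad\sum_k\tau_k<1.$$
Apply the special case to the terms in turn, with tolerance $\varepsilon/(2N^2)$. After each application, add the resulting $\xi_k,\eta_k$ to $\mathcal F,\mathcal G$ and their supports to $D$. Then $\xi=\sum\xi_k$ and $\eta=\sum\eta_k$ have the required properties. ∎

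## 5. Solving systems of equations

Let $I,J$ be countable sets and let $\Omega\subset I\times J$. Consider the system
$$[f_i,g_j]=u_{ij}+\Lambda_{ij}\qquad((i,j)\in\Omega) \tag{6}$$
in unknowns $f_i\in L^p(G)$ and $g_j\in L^q(G)$. Here $u_{ij}\in A_p(G)$ is given. Each $\Lambda_{ij}$ is a finite, possibly empty, sum of terms $[f_k,g]$ and $[f,g_l]$, in which one argument is an unknown and the other is a fixed function.

**Theorem 4.** Let $G$ be noncompact.

1. Suppose each unknown occurs in only finitely many $\Lambda_{ij}$. Suppose also that $\|u_{ij}\|<d_{ij}$, where $(d_{ij})_{(i,j)\in\Omega}$ has finite row and column sums. Then (6) has a solution with
$$\|f_i\|_p^p\le\sum_jd_{ij},\qquad\|g_j\|_q^q\le\sum_id_{ij}.$$
2. Suppose instead that each $j\in J$ belongs to only finitely many pairs of $\Omega$. Then, for any $\varepsilon_i>0$, (6) has a solution with $\|f_i\|_p\le\varepsilon_i$.

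In both cases the $f_i$ can be chosen disjointly supported, as can the $g_j$. If $G=\mathbb Z$, all can be supported in the positive integers.

*Proof.* Start with all unknowns zero, and visit the equations in a sequence that contains each one infinitely often. For $\omega=(i,j)$, let $r_\omega=u_\omega+\Lambda_\omega-[f_i,g_j]$ be the current residual.

We *activate* an equation by assigning positive numbers $\alpha_\omega,\beta_\omega$ and $(\tau_{\omega,k})_{k\ge0}$ with $\sum_k\tau_{\omega,k}=1$. For each active equation we maintain the inequality
$$\|r_\omega\|<\tau_{\omega,k}\alpha_\omega\beta_\omega, \tag{7}$$
where $k$ is the number of visits it has received.

In case 1, activate all equations at the start. Take $\alpha_\omega=d_\omega^{1/p}$, $\beta_\omega=d_\omega^{1/q}$, and $\tau_{\omega,0}$ close enough to $1$.

In case 2, fix the $\alpha_{ij}$ in advance with $\sum_j\alpha_{ij}^p\le\varepsilon_i^p$. Activate each equation just before its first visit, with $\tau_{\omega,k}=2^{-k-1}$ and $\beta_\omega$ large enough for (7).

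At a visit to $\omega=(i,j)$, apply Proposition 3 to $r_\omega$ with the bounds $\tau_{\omega,k}^{1/p}\alpha_\omega$ and $\tau_{\omega,k}^{1/q}\beta_\omega$. Take $D$ to contain the supports of all earlier corrections. Add $\xi$ to $f_i$ and $\eta$ to $g_j$.

This subtracts $[\xi,\eta]$ from $r_\omega$. Every other change to a residual is a finite sum of terms $[\xi,g]$ and $[f,\eta]$, with $f,g$ known before the visit. Only finitely many active residuals can change. In case 1 this follows from the hypothesis and the fact that only finitely many unknowns are currently nonzero. In case 2 only finitely many equations are active. We can therefore choose $\mathcal F$, $\mathcal G$ and $\varepsilon$ so that all the strict inequalities (7) persist, with $k+1$ in place of $k$ for $\omega$.

Corrections from different visits are disjointly supported. The unknowns thus converge in norm, and the limits satisfy
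$$\|f_i\|_p^p\le\sum_j\alpha_{ij}^p,\qquad\|g_j\|_q^q\le\sum_i\beta_{ij}^q.$$
These sums are finite in both cases. By (7), every residual tends to zero, so the limits solve (6). ∎

**Proof of Theorem A(1).** Apply case 1 to the single equation $[f,g]=u$, with $d=\|u\|+\varepsilon$. ∎

## 6. Compact groups

We now prove Theorem A(2). Let $G$ be infinite and compact, with Haar probability measure $|\cdot|$, and assume $p<2$.

Let $C_h$ be the operator $\varphi\mapsto h*\varphi$ on $L^2(G)$, with singular values $s_1(h)\ge s_2(h)\ge\cdots$. We have $s_1(h)\le\|h\|_1$ and $\sum_Ns_N(h)^2=\|h\|_2^2$. Define
$$\theta=\frac12+\frac1q,\qquad\frac1\rho=\frac12+\frac1p>1.$$

### A necessary condition

We claim that every single coefficient $u=[f,g]$ satisfies
$$\big(2^{k\theta}s_{2^k}(u)\big)_k\in\ell^\rho. \tag{8}$$
The main step is the usual Hardy–Littlewood–Paley estimate.

Let $f^*$ be the decreasing rearrangement of $|f|$. Haar measure is nonatomic, so we can partition $G$, up to a null set, into sets $X_j$ ($j\ge1$) with $|X_j|=2^{-j}$ and $|\check f|\le f^*(2^{-j})$ on $X_j$. The sequence $b_j=2^{-j/p}f^*(2^{-j})$ belongs to $\ell^p$.

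Use the operator norm on the pieces $\check f1_{X_j}$ with $j>k$, and the Hilbert–Schmidt norm on the others. This gives
$$2^{k/q}s_{2^k}(\check f)\le\sum_{j>k}2^{-(j-k)/q}b_j+\sum_{j\le k}2^{-(k-j)(1/p-1/2)}b_j.$$
By Young's inequality, the left side is in $\ell^p$. Since $g\in L^q\subset L^2$, the sequence $2^{k/2}s_{2^k}(g)$ is in $\ell^2$. Finally, $s_{2N}(u)\le s_N(g)s_N(\check f)$. Hölder's inequality now proves (8).

### A function that violates it

There are a constant $M$ and nonempty symmetric open sets $B$ of arbitrarily small measure with $|B^2|\le M|B|$. If some finite-dimensional representation of $G$ has infinite image, take preimages of small balls in that compact Lie group. Otherwise the Peter–Weyl theorem gives open subgroups of arbitrarily large index.

The operator $T=|B|^{-1}C_{1_B}$ is a self-adjoint contraction. Its eigenvalues $\lambda_i$ satisfy
$$\sum_i\lambda_i^2=\frac1{|B|},\qquad\sum_i\lambda_i^4=\frac{\|1_B*1_B\|_2^2}{|B|^4}\ge\frac1{|B^2|}\ge\frac1{M|B|}.$$
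Hence at least $1/(2M|B|)$ of them have modulus at least $c=(2M)^{-1/2}$.

Let $P$ be the corresponding spectral projection, with its part in any prescribed finite set of Peter–Weyl isotypic components removed. If $|B|$ is small enough, its rank $N$ is at least $1/(4M|B|)$. It has finite rank and commutes with right translations. So $P=C_h$ for a trigonometric polynomial $h$ with $\|h\|_2^2=N$.

We use the Khintchine inequality of Figà-Talamanca and Rider [10]. For independent Haar-distributed unitary matrices $W_\pi$ of sizes $d_\pi$, and finitely many matrices $A_\pi$ of those sizes,
$$\mathbb E\Big|\sum_\pi d_\pi\operatorname{tr}(W_\pi A_\pi)\Big|^q\le K_q^q\Big(\sum_\pi d_\pi\operatorname{tr}(A_\pi^*A_\pi)\Big)^{q/2},$$
where $K_q$ depends only on $q$.

Let $\pi$ run over the irreducible representations of $G$, take $A_\pi=\pi(h)\pi(x)^*$, and integrate in $x$. We obtain a trigonometric polynomial $h'$ with $\pi(h')=W_\pi\pi(h)$ and $\|h'\|_q\le K_q\sqrt N$. Thus $C_{h'}=WP$, where $W$ is unitary and preserves each isotypic component.

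Put $v=[|B|^{-1/p}1_B,\,N^{-1/2}h']$. Then
$$\|v\|\le K_q,\qquad C_v=N^{-1/2}|B|^{1/q}WPT,\qquad s_N(v)\ge c'N^{-\theta},$$
where $c'=c(4M)^{-1/q}$.

Repeat the construction to obtain functions $v_n$ with ranks $N_{n+1}\ge2N_n$, using disjoint sets of isotypic components. Since $\rho<1$,
$$u=\sum_nn^{-1/\rho}v_n\in A_p(G).$$
The operator $C_u$ is the orthogonal direct sum of the operators $n^{-1/\rho}C_{v_n}$. For the distinct integers $k_n=\lfloor\log_2N_n\rfloor$, we therefore have
$$2^{k_n\theta}s_{2^{k_n}}(u)\ge c'2^{-\theta}n^{-1/\rho}.$$
So $u$ violates (8). ∎

## 7. Invariant subspaces

Let $G$ be infinite and discrete, and write $\delta_x$ for the point mass at $x$. For $g\in\ell^q(G)$, the set
$$\mathcal Z(g)=\{h\in\ell^p(G):[h,g]=0\}$$
is a closed left-invariant subspace. Since $[h,\delta_e]=\check h$,
$$\mathcal Z(g)\cap\mathcal Z(g-\delta_e)=\{0\}. \tag{9}$$

**Proof of Theorem C.** Write $F_i=\delta_e+f_i$ for $i\ge0$. Consider the equations
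$$[F_0,g_j-\delta_e]=0\quad(j\ge1),\qquad[F_i,g_j]=0\quad(1\le i\le j).$$
After expansion they have the form (6), with finitely many equations for each $j$. Theorem 4(2) gives a solution with $\|f_i\|_p\le2^{-i-1}$.

Let $M_j$ be the closed invariant subspace generated by $F_1,\dots,F_j$, and let $M$ be the one generated by $F_0\ne0$. Since $F_i\to\delta_e$, the union of the $M_j$ is dense. Also $M_j\subset\mathcal Z(g_j)$ and $M\subset\mathcal Z(g_j-\delta_e)$. By (9), $M_j\cap M=\{0\}$. ∎

**Proof of Theorem B.** Take $G=\mathbb Z$ and let $S$ also denote the bilateral shift. Then $[f,g](k)=\langle S^kf,g\rangle$ for the bilinear pairing.

*Part 1.* Apply Theorem 4(1) with $I=J=\mathbb N$, $u_{ii}=\delta_0$, $u_{ij}=0$ for $i\ne j$, and $d_{ij}=2^{1-|i-j|}$. We obtain disjointly supported $f_i\in\ell^p_A$ and disjointly supported $g_j\in\ell^q_A$, all of norm at most $6$, such that for $k\in\mathbb Z$,
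$$\langle S^kf_i,g_j\rangle=\begin{cases}1&\text{if }i=j\text{ and }k=0,\\0&\text{otherwise.}\end{cases} \tag{10}$$
For $1\le n\le\infty$, let $M$ be the closed span of the $S^kf_i$ with $k\ge0$ and $i\le n$. Every $g_j$ annihilates $SM$, so these $f_i$ are linearly independent modulo $SM$. For finite $n$, the space $SM+\operatorname{span}(f_1,\dots,f_n)$ is closed and therefore equals $M$. Thus $M$ has index $n$.

*Part 2.* Write $F_i=\delta_i+f_i$ for $i=0,1$. By Theorem 4(2), we can solve
$$[F_i,g_{kl}]=\mathbf 1_{\{i=k\}}[F_l,\delta_0]\qquad(i,k,l\in\{0,1\})$$
with $f_i\in\ell^p_A$ and $\|f_i\|_p\le1/4$. Then $F_0,F_1$ are linearly independent. For each linear map $\Pi$ of their span into itself, some linear combination $g$ of the $g_{kl}$ satisfies $[F,g]=[\Pi F,\delta_0]$ for all $F$ in the span.

Given independent $F,F'$ in the span, choose $\Pi$ with $\Pi F=F$ and $\Pi F'=0$. Then $F\in\mathcal Z(g-\delta_0)$ and $F'\in\mathcal Z(g)$. By (9), the invariant subspaces generated by the vectors $F_0+tF_1$, $t\in\mathbb C$, have pairwise trivial intersections.

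*Part 3.* Reindex the vectors in (10) by pairs $(n,i)\in\mathbb N_0\times\mathbb N$. Define
$$X_nc=\sum_ic_if_{n,i},\qquad Y_nh=(\langle h,g_{n,i}\rangle)_i.$$
By disjointness of supports, $X_n:\ell^p\to\ell^p_A$ and $Y_n:\ell^p(\mathbb Z)\to\ell^p$ have norm at most $6$. By (10), $Y_nS^kX_m$ is the identity if $n=m$ and $k=0$, and is zero otherwise.

Let $T$ be an operator on $\ell^p$ with spectral radius less than $r<1$. The series
$$X=\sum_{n\ge0}r^nX_n,\qquad Y=\sum_{n\ge0}r^{-n}T^nY_nS^{-n}$$
converge in operator norm, and $YS^kX=T^k$ for all $k\ge0$.

Let $M$ be the closed span of the ranges of $S^kX$, $k\ge0$. Then $YS=TY$ on $M$. Moreover, $Y$ maps $M$ onto $\ell^p$, since $YX$ is the identity. Hence $N=M\cap\ker Y$ is invariant, and $Y$ induces an isomorphism $M/N\to\ell^p$ that intertwines $S$ with $T$. ∎

This last construction adapts the standard passage from systems of equations to dilations in the theory of dual algebras [4].
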